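\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=28mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{itemsep=0pt,label=$(\mathrm{\arabic*})$,leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
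\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Trivial zeros in $\Zp$-extensions]{Trivial zeros of Iwasawa polynomials in the $\Zp$-extensions of a fixed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenberg asked whether the $\lambda$-invariant is bounded on the set of all $\Zp$-extensions of a number field $k$. We treat the part of this question which concerns the zeros of Iwasawa polynomials at characters of finite order. Assuming the algebraic independence of $p$-adic logarithms of algebraic numbers, we prove that the orders of these characters are bounded in terms of $k$ and $p$ alone. The main step is a sharp bound, under the same assumption, for the number of $p$-adic primes which split completely in a $\Zp^d$-extension. As an application, we show that for $d\ge 2$ the characteristic ideal of the unramified Iwasawa module of a $\Zp^d$-extension has no cyclotomic factor. Greenberg's question itself remains open.
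\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

Let $k$ be a number field with $r_1$ real and $r_2$ complex places, and fix a prime number $p$. For a $\Zp^d$-extension $K/k$, we write $X(K)$ for the Galois group of the maximal unramified abelian pro-$p$ extension of $K$. It is a finitely generated torsion module over $\Zp[\![\Gal(K/k)]\!]$ (\cite{Iw}, \cite{Gr}). When $d=1$, we denote its Iwasawa invariants by $\lambda(K)$ and $\mu(K)$.

In \cite{Gr}, Greenberg asked whether these invariants are bounded as $K$ runs through all the $\Zp$-extensions of $k$. For $\mu$, the answer is affirmative by the work of Baba\u{\i}cev \cite{Ba} and Monsky \cite{Mo}. For $\lambda$, the question is open. Local results are known near a $\Zp$-extension in which no prime above $p$ splits completely (\cite{Gr}, \cite{Kl}).

This restriction reflects a real difficulty. If some primes above $p$ split completely in one $\Zp$-extension, then in the nearby extensions they may split in arbitrarily high layers before they ramify. Genus theory can then produce zeros of the Iwasawa polynomial at characters of large finite order, which we call \emph{trivial zeros} (see Remark~\ref{remnecessary}). Zeros of this kind at the trivial character are studied in \cite{Ki} and \cite{JS}.

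In this paper, we bound the trivial zeros uniformly in $K$, for every $k$ and $p$. Our results fall short of an answer to Greenberg's question in two respects. They assume a standard conjecture of transcendence theory, and they give no information on zeros at characters of infinite order.

\subsection{Statements of the main results}

Let $\log_p$ be the $p$-adic logarithm with $\log_p p=0$. The assumption is the following, which is also known as the weak $p$-adic Schanuel conjecture.
\begin{itemize}
\item[(AI)] If $\alpha_1,\dots,\alpha_m\in\Qb^\times$, and the numbers $\log_p\alpha_1,\dots,\log_p\alpha_m$ are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\end{itemize}

Let $K/k$ be a $\Zp^d$-extension with $d\ge1$, and put $G:=\Gal(K/k)$. For a prime $v$ of $k$, we denote by $D_v$ and $I_v$ its decomposition and inertia groups in $G$. For a character $\chi\colon G\to\Qpb^\times$ of finite order, let $\Qp(\chi)$ be the field of values of $\chi$, on which $G$ acts via $\chi$. We say that $\chi$ \emph{occurs in} $X(K)$ if
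\[
\Hom_G(X(K),\Qp(\chi))\ne 0 .
\]
Equivalently, the kernel of $\chi\colon\Zp[\![G]\!]\to\Qpb$ lies in the support of $X(K)$. For $d=1$, this means that the Iwasawa polynomial of $K/k$ vanishes at $\chi$.

\begin{thm}\label{thmmain}
Assume {\rm (AI)}. There exists an integer $n_0=n_0(k,p)$ with the following properties.
\begin{enumerate}
\item For any $\Zp$-extension $K/k$, no character of finite order greater than $p^{n_0}$ occurs in $X(K)$.
\item More generally, let $K/k$ be a $\Zp^d$-extension, and $\chi$ a character of $\Gal(K/k)$ of finite order greater than $p^{n_0}$. Suppose that $\rank_{\Zp}I_v\le1$ for every $v\mid p$ with $\chi(D_v)=1$. Then $\chi$ does not occur in $X(K)$.
\end{enumerate}
\end{thm}

The proof depends on the next theorem. For a set $T$ of primes of $k$ above $p$, let $d_T$ be the largest $d\ge 0$ such that $k$ has a $\Zp^d$-extension in which every prime of $T$ splits completely.

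\begin{thm}\label{thmsplit}
Assume {\rm (AI)}. For any non-empty set $T$ of primes of $k$ above $p$, we have
\[
d_T\le\max\{r_2-\#T,\,0\}.
\]
In particular, at most $\max\{r_2-1,0\}$ primes above $p$ split completely in a $\Zp$-extension of $k$.
\end{thm}

\begin{ex}\label{exsharp}
The bound is attained for all values of $r_2$ and $\#T$ with $1\le\#T\le r_2$. Let $k$ be the composite of a totally real field of degree $r_2$ in which $p$ splits completely and an imaginary quadratic field in which $p$ is inert. In the anticyclotomic $\Zp^{r_2}$-extension of $k$, each of the $r_2$ primes above $p$ has a decomposition group of rank one. Hence $d_T\ge r_2-\#T$ for every $T$.
\end{ex}

\begin{rem}\label{remearlier}
The condition (AI) has often been used to compute the ranks of $p$-adic regulators; see \cite{Ja}, \cite{CM}, \cite{Ma} and \cite{Ya}. We borrow from this literature the device of replacing $\log_p$ by complex logarithms and valuations, which is explained in \cite{Da}. The condition (AI) implies Leopoldt's conjecture, a proof of which has recently been announced by OpenAI (see \cite[footnote~1]{An}). We do not use that announcement.

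Two further arguments are needed here. First, the $T$-units do not form a Galois module, so the generic rank of their regulator is not given by a character formula. We estimate it combinatorially. Secondly, the local conditions in Theorem~\ref{thmmain} involve arbitrary $p$-adic parameters, to which (AI) does not apply. We show that these parameters can affect only boundedly many characters, whereas a character of large order has many conjugates.
\end{rem}

\subsection{Consequences for Iwasawa invariants}

Let $X'(K)$ be the quotient of $X(K)$ by the decomposition groups of all the primes above $p$. When $d=1$, we denote its $\lambda$-invariant by $\lambda'(K)$, and the $n$-th layer of $K/k$ by $K_n$.

\begin{cor}\label{corlambda}
Assume {\rm (AI)}, and put $C:=[k:\Q]\,p^{n_0}$. For any $\Zp$-extension $K/k$, the following hold.
\begin{enumerate}
\item We have $\rank_{\Zp}X(K)_{\Gal(K/K_n)}\le C$ for every $n\ge0$.
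\item If no prime above $p$ splits completely in $K$, then $0\le\lambda(K)-\lambda'(K)\le C$.
\end{enumerate}
\end{cor}

Thus, on the set of $\Zp$-extensions in (2), the boundedness of $\lambda$ is equivalent to that of $\lambda'$. In higher dimension, we obtain the following. Here $\Phi_{p^j}$ denotes the $p^j$-th cyclotomic polynomial.

\begin{cor}\label{corpseudo}
Assume {\rm (AI)}. Let $K/k$ be a $\Zp^d$-extension with $d\ge2$ and Galois group $G$.
\begin{enumerate}
\item For any $\gamma\in G\smallsetminus G^p$ and $j\ge0$, the characteristic ideal of $X(K)$ is not divisible by $\Phi_{p^j}(\gamma)$.
\item Suppose that no prime above $p$ splits completely in $K$, as is the case when $K$ contains the cyclotomic $\Zp$-extension. Then $X(K)\to X'(K)$ is a pseudo-isomorphism.
\end{enumerate}
\end{cor}

\subsection*{Notation}
We regard $\Qb$ as a subfield of both $\C$ and $\Qpb$, and number fields as subfields of $\Qb$. We put $G_F:=\Gal(\Qb/F)$. The two inclusions determine a complex conjugation $c\in G_\Q$ and a decomposition group $D\subseteq G_\Q$ at $p$. The real logarithm is denoted by $\ln$, and $\ord_p$ is normalized by $\ord_p p=1$. Homomorphisms and cochains on profinite groups are continuous.

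For a number field $F$, we put $\Sigma_F:=\Hom(F,\Qb)$, and write $\widetilde F$ for the Galois closure of $F/\Q$. For a prime $v\mid p$ of $F$, let $\Sigma_v\subseteq\Sigma_F$ be the set of embeddings inducing $v$. The sets $\Sigma_v$ are the orbits of $D$.

For a field $\Omega$, the group $G_\Q$ acts $\Omega$-linearly on $\Omega^{\Sigma_F}$ by $(ga)(\sigma):=a(g^{-1}\sigma)$. We denote by $\one$ the constant function $1$. For a homomorphism $\phi\colon\widetilde F^\times\to\Omega$, we set
\[
\langle a,u\rangle_\phi:=\sum_{\sigma\in\Sigma_F}a(\sigma)\,\phi(\sigma u)
\qquad(a\in\Omega^{\Sigma_F},\ u\in F^\times).
\]

\section{Generic ranks in permutation modules}\label{secrank}

The results of this section do not use (AI). We begin with a well-known perturbation lemma.

\begin{lem}\label{lemperturb}
Let $f_0,f_1\colon V\to W$ and $\pi\colon W\to W'$ be linear maps of finite-dimensional complex vector spaces. Suppose that $\pi f_0=0$, and that $\pi f_1$ is injective on $\Ker f_0$. Then $f_0+\epsilon f_1$ is injective for every sufficiently small $\epsilon\ne0$.
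\end{lem}

\begin{proof}
Otherwise, there are non-zero numbers $\epsilon_i\to0$ and unit vectors $z_i\in V$ with $(f_0+\epsilon_if_1)z_i=0$. We may assume that $z_i$ converges to a unit vector $z$. Then $f_0z=0$. Since $\pi f_1z_i=0$ for all $i$, we also have $\pi f_1z=0$. This is a contradiction.
\end{proof}

Put $\Sigma:=\Sigma_k$ and $\cG:=\Gal(\widetilde k/\Q)$. By a \emph{pair}, we mean a subset $\{\sigma,c\sigma\}$ of $\Sigma$ with $c\sigma\ne\sigma$. The space
\[
V^-:=\{z\in\C^\Sigma\mid cz=-z\}
\]
has dimension $r_2$. For a union $P$ of $s$ pairs, let $V^-_P$ be the $s$-dimensional subspace of $V^-$ consisting of the functions supported on $P$. For subsets $A,B\subseteq\Sigma$ and $\xi,\eta\in\C[\cG]$, we define
\[
F^{A,B}_{\xi,\eta}\colon V^-\oplus\C\longrightarrow\C^A\oplus\C^B;\qquad
(z,\kappa)\longmapsto\big((\xi z+\kappa\one)|_A,\ (\eta z)|_B\big).
\]

\begin{prop}\label{propcomb}
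Let $P$ be a union of $s$ pairs. Suppose that $A\ne\emptyset$ and $\#A+\#B\ge2s$. Then there exist $\xi,\eta\in\C[\cG]$, with $\xi$ invertible, such that $F^{A,B}_{\xi,\eta}$ is injective on $V^-_P\oplus\C$.
\end{prop}

\begin{proof}
Injectivity is an open condition, and the units are dense in $\C[\cG]$. So we may ignore the invertibility of $\xi$. We argue by induction on $s$. For $s=0$, the assertion holds because $A\ne\emptyset$. Let $s>0$.

\smallskip\noindent
\textbf{(The case $B\ne\emptyset$)}
As $\cG$ is transitive on $\Sigma$, there is $g\in\cG$ with $gP\cap B\ne\emptyset$. Let $P'$ be the union of the pairs in $P$ whose images under $g$ do not meet $B$, and let $s'<s$ be their number. Put $B':=B\smallsetminus gP$. We have $\#B-\#B'\le2(s-s')$, and hence $\#A+\#B'\ge2s'$. By induction, some $F^{A,B'}_{\xi,\eta}$ is injective on $V^-_{P'}\oplus\C$.

On $V^-_P\oplus\C$, consider the maps
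\[
f_0(z,\kapp) := \big(0,(gz)|_B\big)\quad\text{and}\quad f_1:=F^{A,B}_{\xi,\eta}.
\]
An element of $V^-$ which vanishes at one point of a pair vanishes at both. Therefore $\Ker f_0=V^-_{P'}\oplus\C$. We apply Lemma~\ref{lemperturb} with the projection $\pi$ onto $\C^A\oplus\C^{B'}$. It shows that the map
\[
(z,\kappa)\longmapsto(f_0+\epsilon f_1)(z,\kappa)=F^{A,B}_{\epsilon\xi,\,g+\epsilon\eta}(z,\epsilon\kappa)
\]
is injective for some $\epsilon\ne0$.

\smallskip\noindent
\textbf{(The case $B=\emptyset$)}
Here $\#A\ge2s=\#P$. Take $g\in\cG$ with $gP\cap A\ne\emptyset$, and put $A':=A\smallsetminus gP$. If $A'$ is empty, then $A=gP$. On the image under $g$ of a pair $\{\sigma,c\sigma\}$, the function $gz+\kappa\one$ takes the values $\kappa\pm z(\sigma)$. So we may take $\xi=g$.

Suppose that $A'$ is not empty. Let $P'$ be the union of the $s'<s$ pairs in $P$ whose images under $g$ do not meet $A$. Then $\#A'\ge2s'$, and the induction hypothesis applies to $P'$ and $A'$. We conclude as in the first case, taking $f_0(z,\kappa):=(gz)|_A$ and the projection $\pi$ onto $\C^{A'}$.
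\end{proof}

\section{Logarithms and class field theory}\label{seclog}

Let $F$ be a number field.

\subsection{Specialization of logarithms}

\begin{lem}\label{lemspecial}
Assume {\rm (AI)}. Let $\phi\colon F^\times\to\C$ be a homomorphism with $\phi(p)=0$. For any matrix $(\alpha_{ij})$ with entries in $F^\times$, we have
\[
\rank\,(\log_p\alpha_{ij})\ge\rank\,(\phi(\alpha_{ij})).
\]
\end{lem}

\begin{proof}
If $\log_p\alpha=0$, then some positive power of $\alpha$ lies in $p^{\Z}$, and so $\phi(\alpha)=0$. Hence $\log_p\alpha\mapsto\phi(\alpha)$ defines a linear form on the $\Q$-span of $\log_pF^\times$. By (AI), the ring generated by this span is its symmetric algebra. The linear form therefore extends to a ring homomorphism, which sends vanishing minors to vanishing minors.
\end{proof}

For a homomorphism $\phi\colon\widetilde F^\times\to\C$ and a finite sum $x=\sum_gx_gg\in\C[G_\Q]$, we put $\phi^x(u):=\sum_gx_g\phi(gu)$. The definitions give
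\begin{equation}\label{eqtwist}
\langle a,u\rangle_{\phi^x}=\langle xa,u\rangle_\phi .
\end{equation}
Put $\phi_\infty(u):=\ln|u|$. By Dirichlet's unit theorem, the functions $\sigma\mapsto\ln|\sigma u|$ with $u\in\cO_F^\times$ span the space of $c$-invariant functions with sum zero. Consequently, for $a\in\C^{\Sigma_F}$, we have
\begin{equation}\label{eqDirichlet}
\langle a,\cO_F^\times\rangle_{\phi_\infty}=0
\quad\Longleftrightarrow\quad(1+c)a\in\C\one .
\end{equation}

\subsection{Additive characters}

Put $H(F):=\Hom(G_F,\Zp)\otimes_{\Zp}\Qpb$. The elements of $H(F)$ are unramified outside $p$. For $v\mid p$, the functions $\log_p\circ\,\sigma$ with $\sigma\in\Sigma_v$ form a basis of $\Hom(\cO_{F_v}^\times,\Zp)\otimes_{\Zp}\Qpb$. Hence each $\psi\in H(F)$ determines a unique vector $a_\psi\in\Qpb^{\Sigma_F}$ such that
\[
\psi(\rec_vu)=\sum_{\sigma\in\Sigma_v}a_\psi(\sigma)\log_p\sigma u
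\qquad(v\mid p,\ u\in\cO_{F_v}^\times),
\]
where $\rec_v$ is the local reciprocity map.

\begin{lem}\label{lemCFT}
\begin{enumerate}
\item The map $\psi\mapsto a_\psi$ identifies $H(F)$ with the space of vectors $a$ satisfying $\langle a,\cO_F^\times\rangle_{\log_p}=0$.
\item Let $T$ be a set of primes above $p$. If $\psi$ vanishes on the decomposition groups at $T$, then $a_\psi$ vanishes on $\bigcup_{v\in T}\Sigma_v$, and $\langle a_\psi,u\rangle_{\log_p}=0$ for every $T$-unit $u$.
\item For a finite extension $L/F$, the vector attached to $\psi|_{G_L}$ is $\tau\mapsto a_\psi(\tau|_F)$.
\item Suppose that $\gamma\in G_\Q$ preserves $F$, and put $\psi^\gamma(h):=\psi(\gamma h\gamma^{-1})$. Then $a_{\psi^\gamma}(\sigma\gamma)=a_\psi(\sigma)$ for every $\sigma\in\Sigma_F$.
\end{enumerate}
\end{lem}

\begin{proof}
The assertion (1) follows from the global reciprocity law and the finiteness of the class group (cf.\ \cite[Theorem~13.4]{Wa}). For (2), we use the equality $\sum_v\psi(\rec_vu)=0$, where only the primes $v\mid p$ outside $T$ contribute. The assertions (3) and (4) are the compatibilities of the reciprocity map with norms and with field isomorphisms.
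\end{proof}

\begin{rem}\label{remnecessary}
A bound on completely split primes is necessary for a positive answer to Greenberg's question, independently of (AI). Suppose that a set $T$ of $t>r_1+r_2$ primes above $p$ splits completely in the $\Zp$-extension cut out by a surjection $\ell\colon G_k\to\Zp$. Let $\ell_{\rm cyc}\colon G_k\to\Zp$ cut out the cyclotomic $\Zp$-extension, and let $K$ be cut out by $\ell+p^n\ell_{\rm cyc}$ with $n\ge1$.

The field $K_n$ has $tp^n$ primes $w$ above $T$. Consider the functions on $\Sigma_{K_n}$ which are constant on each such $\Sigma_w$ and vanish elsewhere. Those annihilating the units form a space of dimension at least $(t-r_1-r_2)p^n+1$. By Lemma~\ref{lemCFT}, they give elements of $H(K_n)$ which are unramified over $K$. Hence $\lambda(K)\ge(t-r_1-r_2)p^n$.
\end{rem}

\section{Completely split primes}\label{secsplit}

\begin{proof}[\textbf{Proof of Theorem~\ref{thmsplit}}]
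We keep the notation of Section~\ref{secrank}. Let $T_1\subseteq T$ be the set of primes $v$ with $k_v=\Qp$, and put
\[
A:=\bigcup_{v\in T}\Sigma_v,\qquad B:=\bigcup_{v\in T_1}\Sigma_v,\qquad s:=\min\{r_2,\#T\}.
\]
Each prime of $T$ contributes at least $2$ to $\#A+\#B$. By Proposition~\ref{propcomb}, there are $\xi\in\C[\cG]^\times$ and $\eta\in\C[\cG]$ such that $F^{A,B}_{\xi,\eta}$ has rank at least $s+1$. Thus
\begin{equation}\label{eqker}
\dim\Ker F^{A,B}_{\xi,\eta}\le r_2-s .
\end{equation}

For a homomorphism $\phi\colon\widetilde k^\times\to\Omega$, let $N(\phi)$ be the space of $a\in\Omega^\Sigma$ such that $a|_A=0$ and $\langle a,u\rangle_\phi=0$ for all $T$-units $u$ of $k$. Lemmas~\ref{lemCFT} and~\ref{lemspecial} imply that
\begin{equation}\label{eqdT}
d_T\le\dim N(\log_p)\le\dim N(\phi)
\end{equation}
whenever $\phi$ is complex-valued and $\phi(p)=0$.

Let $\varepsilon\colon\C[\cG]\to\C$ be the augmentation. We put
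\[
x:=\xi^{-1},\qquad y:=\eta x+\beta\sum_{g\in\cG}g,\qquad\phi:=\phi_\infty^x+\ord_p^{\,y},
\]
where $\beta\in\C$ is chosen so that $\varepsilon(y)=-\varepsilon(x)\ln p$. Then $\phi(p)=0$.

Take any $a\in N(\phi)$. Applying \eqref{eqtwist} and \eqref{eqDirichlet} to the units of $k$, we can write $xa=z+\kappa\one$ with unique $z\in V^-$ and $\kappa\in\C$. Since $\sum_gg$ annihilates $V^-$, we obtain
\[
a=\xi z+\kappa\,\varepsilon(\xi)\one
\qquad\text{and}\qquad
ya=\eta z-\kappa(\ln p)\one .
\]
Let $v\in T_1$, and write $\Sigma_v=\{\sigma\}$. Take a generator $u$ of the ideal $v^h$, where $h$ is the class number of $k$. We have $|N_{k/\Q}u|=p^h$ and $\ord_p\sigma u=h$, while $\ord_p\sigma'u=0$ for $\sigma'\ne\sigma$. Moreover, $\langle z,u\rangle_{\phi_\infty}=0$ because $z\in V^-$. It follows that
\[
0=\langle a,u\rangle_\phi=\kappa h\ln p+h\,(ya)(\sigma)=h\,(\eta z)(\sigma).
\]
Hence $(\eta z)|_B=0$. As $a|_A=0$, the linear map $a\mapsto(z,\kappa\,\varepsilon(\xi))$ embeds $N(\phi)$ into $\Ker F^{A,B}_{\xi,\eta}$. The theorem follows from \eqref{eqker} and \eqref{eqdT}.
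\end{proof}

\section{Proof of the main results}\label{secmain}

\subsection{Induced representations and adapted subfields}

Put $N:=G_{\widetilde k}$. Let $L/k$ be a cyclic extension, and $\chi\colon\Gal(L/k)\to\Qb^\times$ a character. For a field $\Omega\supseteq\Qb$, we define a $G_\Q$-module
\[
V_\chi(\Omega):=\{\,b\in\Omega^{\Sigma_L}\mid b(\tau\gamma)=\chi(\gamma)^{-1}b(\tau)
\text{ for all }\tau\in\Sigma_L,\ \gamma\in\Gal(L/k)\,\}.
\]
For each $\sigma\in\Sigma_k$, the functions in $V_\chi(\Omega)$ supported above $\sigma$ form a line, and $V_\chi(\Omega)$ is the direct sum of these lines. The group $N$ acts on the line at $\sigma$ via the character
\[
\chi_\sigma(h):=\chi(g^{-1}hg),
\]
where $g\in G_\Q$ is any extension of $\sigma$.

\begin{defn}\label{defadapted}
A subfield $k_0$ of $k$ is \emph{adapted to} $L$ if the following hold.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item For every faithful character $\chi$ of $\Gal(L/k)$, the equality $\chi_\sigma=\chi_{\sigma'}$ implies $\sigma|_{k_0}=\sigma'|_{k_0}$.
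\item The $p$-adic primes of $k$ which split completely in $L$ lie above at most $r_2(k_0)$ primes of $k_0$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lemadapted}
Assume {\rm (AI)}. There exists an integer $n_1$ such that for every $\Zp$-extension $K/k$ and every $n\ge n_1$, some subfield of $k$ is adapted to $K_n$.
\end{lem}

\begin{proof}
Suppose the contrary. Then there are surjections $\ell_i\colon G_k\to\Zp$ and integers $m_i\to\infty$ such that no subfield is adapted to the field $L_i$ cut out by $\ell_i\bmod p^{m_i}$. The $\Zp$-module $\Hom(G_k,\Zp)$ is finitely generated. Passing to a subsequence, we may assume that $\ell_i$ converges to a surjection $\ell$. We may also assume that the set $T$ of $p$-adic primes which split completely in $L_i$ is independent of $i$. Then $\ell$ vanishes on the decomposition groups at $T$.

The group $G_\Q$ acts on $\Hom(N,\Qp)$ by conjugation. The stabilizer of $\ell|_N$ contains $G_k$, so it is equal to $G_{k_0}$ for some subfield $k_0$ of $k$. We shall show that $k_0$ is adapted to $L_i$ for large $i$, which gives a contradiction.

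By inflation and restriction, $\ell|_N$ extends to a non-zero homomorphism $\ell_0\colon G_{k_0}\to\Qp$. At each prime of $k_0$ below $T$, it vanishes on an open subgroup of the decomposition group, and hence on the whole group. These primes therefore split completely in a $\Zp$-extension of $k_0$. Theorem~\ref{thmsplit} for $k_0$ gives the condition (b).

For $\sigma\in\Sigma_k$, define $\ell_\sigma\in\Hom(N,\Zp)$ by $\ell_\sigma(h):=\ell(g^{-1}hg)$, where $g$ extends $\sigma$. Define $\ell_{i,\sigma}$ in the same way. Suppose that $\sigma|_{k_0}\ne\sigma'|_{k_0}$. Then $\ell_\sigma\ne\ell_{\sigma'}$ by the definition of $k_0$. Hence $\ell_{i,\sigma}\not\equiv\ell_{i,\sigma'}\bmod p^{m_i}$ for large $i$. This gives the condition (a).
\end{proof}

\begin{prop}\label{propgeneric}
Suppose that some subfield of $k$ is adapted to $L$, and let $\chi$ be a faithful character of $\Gal(L/k)$. Let $T$ be a set of $p$-adic primes of $k$ which split completely in $L$. For each $v\in T$, let $e_v\in V_\chi(\C)$ be any non-zero function supported above $\Sigma_v$. Then there exists $x\in\C[G_\Q]$ such that the vectors $(1+c)xe_v$ with $v\in T$ are linearly independent.
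\end{prop}

\begin{proof}
Let $k_0$ be adapted to $L$. For $\rho\in\Sigma_{k_0}$, let $V^\rho\subseteq V_\chi(\C)$ be the subspace of functions supported above $\rho$. We have $V_\chi(\C)=\bigoplus_\rho V^\rho$ and $gV^\rho=V^{g\rho}$. By the condition (a), each $V^\rho$ is a sum of isotypic components for $N$. So the projection onto $V^\rho$ is induced by an element $\pi_\rho\in\C[N]$.

Let $\mathfrak q_1,\dots,\mathfrak q_t$ be the primes of $k_0$ below $T$, and choose $\rho_i\in\Sigma_{\mathfrak q_i}$ for each $i$. Take $v\in T$ above $\mathfrak q_i$. As $D$ is transitive on $\Sigma_{\mathfrak q_i}$, the linear map
\[
\C[D]\longrightarrow V^{\rho_i};\qquad\delta\longmapsto\pi_{\rho_i}\delta e_v
\]
is non-zero. We choose $\delta$ outside the kernels of these finitely many maps. The vector $\pi_{\rho_i}\delta e_v$ is then non-zero, and it is still supported above $\Sigma_v$. Hence these vectors are linearly independent as $v$ runs through $T$. Note also that $\pi_{\rho_j}\delta e_v=0$ for $j\ne i$.

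By the condition (b), there are non-real embeddings $\rho'_1,\dots,\rho'_t$ of $k_0$ which define distinct complex places. Take $g_i\in G_\Q$ with $g_i\rho_i=\rho'_i$, and put
\[
x:=\sum_{i=1}^tg_i\pi_{\rho_i}\delta .
\]
The vectors $xe_v$ are linearly independent, and they lie in $W:=\bigoplus_iV^{\rho'_i}$. Since $W\cap cW=0$, the operator $1+c$ is injective on $W$.
\end{proof}

\begin{lem}\label{lemdisjoint}
Suppose that $[L:k]=p^n$. There are at least $\varphi(p^n)/[\widetilde k:\Q]$ faithful characters $\chi$ of $\Gal(L/k)$ such that no two of the modules $V_\chi(\Qb)$ have a common irreducible constituent. Here $\varphi$ is Euler's function.
\end{lem}

\begin{proof}
Suppose that $V_\chi(\Qb)$ and $V_{\chi'}(\Qb)$ have a common constituent. Then they have a common eigencharacter of $N$. After conjugation, we get $\chi'|_N=\chi_\sigma$ for some $\sigma\in\Sigma_k$. A character of $N$ has at most $[\widetilde k:k]$ extensions to $G_k$. For a given $\chi$, there are thus at most $[\widetilde k:\Q]$ such characters $\chi'$, including $\chi$ itself. The assertion follows by choosing the characters one at a time.
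\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}

The assertion (1) is the case $d=1$ of (2), so we prove (2). Let $n_1$ be as in Lemma~\ref{lemadapted}, and choose $n_0\ge n_1$ such that
\begin{equation}\label{eqn0}
\varphi(p^{n_0})>[k:\Q]\,[\widetilde k:\Q].
\end{equation}

Suppose that a character as in (2), of order $p^n>p^{n_0}$, occurs in $X(K)$. Let $L/k$ be the cyclic extension which it cuts out. Then $L$ is the $n$-th layer of a $\Zp$-extension of $k$, so some subfield of $k$ is adapted to $L$. The faithful characters of $\Gal(L/k)$ are conjugate over $\Qp$, and hence all of them occur in $X(K)$.

Let $T$ be the set of primes $v\mid p$ of $k$ which split completely in $L$ and ramify in $K$. By assumption, we have $I_v\simeq\Zp$ for $v\in T$. For each $v\in T$, we fix a prime $w(v)$ of $L$ above $v$, and a homomorphism $\ell_v\colon G\to\Zp$ which is non-zero on $I_v$. Let $a_v\ne0$ be the restriction to $\Sigma_v$ of the vector attached to $\ell_v\in H(k)$. We define $\Omega\subseteq\Qpb$ to be the field generated over $\Qb$ by the values of all the $a_v$. Then
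\begin{equation}\label{eqtrdeg}
\trdeg_{\Qb}\Omega\le[k:\Q].
\end{equation}

For a faithful character $\chi$ of $\Gal(L/k)$ and $v\in T$, there is a unique function $e_{v,\chi}\in V_\chi(\Omega)$ supported above $\Sigma_v$ such that
\[
e_{v,\chi}(\tau)=a_v(\tau|_k)\qquad(\tau\in\Sigma_{w(v)}).
\]
Indeed, $\Gal(L/k)$ permutes the primes above $v$ simply transitively. The field $\Omega$ does not depend on $\chi$.

\begin{claim}\label{clmrelation}
For each faithful $\chi$, there is a non-zero $\Qpb$-linear combination $b$ of the $e_{v,\chi}$ with $v\in T$ such that $\langle b,\cO_L^\times\rangle_{\log_p}=0$. In particular, $T$ is not empty.
\end{claim}

\begin{proof}
Let $M/K$ be the unramified extension with Galois group $X(K)$. Since $G$ is abelian and $\chi\ne1$, we have $H^i(G,\Qp(\chi))=0$ for all $i$. Therefore
\[
H^1(\Gal(M/k),\Qp(\chi))\simeq\Hom_G(X(K),\Qp(\chi))\ne0 .
\]
The restriction to the open subgroup $\Gal(M/L)$ is injective. We obtain a non-zero $\psi\in H(L)$ which factors through $\Gal(M/L)$ and satisfies $\psi^\gamma=\chi(\gamma)\psi$ for all $\gamma\in G_k$. By Lemma~\ref{lemCFT}, the vector $b:=a_\psi$ is a non-zero element of $V_\chi(\Qpb)$ which annihilates $\cO_L^\times$.

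Let $w\mid p$ be a prime of $L$ above a prime $v$ of $k$, and $J\subseteq G_L$ an inertia group at $w$. Since $M/K$ is unramified, $\psi|_J$ factors through the image of $J$ in $G$. We distinguish three cases.
\begin{itemize}
\item Suppose that $v$ does not split completely in $L$. Then the decomposition group in $G_k$ contains an element $\gamma$ which normalizes $J$ and satisfies $\chi(\gamma)\ne1$. As $G$ is abelian, $\psi^\gamma$ and $\psi$ agree on $J$. Hence $\psi|_J=0$.
\item If $v$ is unramified in $K$, then again $\psi|_J=0$.
\item If $v\in T$, then the image of $J$ is $I_v\simeq\Zp$. So $\psi|_J$ is a scalar multiple of $\ell_v|_J$.
\end{itemize}
Thus $b$ is supported above $\bigcup_{v\in T}\Sigma_v$. By Lemma~\ref{lemCFT} (3), its restriction to $\Sigma_{w(v)}$ is a multiple of that of $e_{v,\chi}$. Since $b\in V_\chi(\Qpb)$, the claim follows.
\end{proof}

Put $\cE:=\Qb\otimes_\Z\cO_{\widetilde L}^\times$, where $G_\Q$ acts on the second factor. For $u\in\cO_L^\times$, we have a $G_\Q$-equivariant map
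\[
\theta_u\colon\Qb^{\Sigma_L}\longrightarrow\cE;\qquad b\longmapsto\sum_{\tau\in\Sigma_L}b(\tau)\otimes\tau u .
\]
We set $\cE_\chi:=\sum_u\theta_u(V_\chi(\Qb))$. Every irreducible constituent of $\cE_\chi$ is a constituent of $V_\chi(\Qb)$.

Extend $\log_p$ to a $\Qb$-linear map $\cE\to\Qpb$. The logarithms of a system of fundamental units of $\widetilde L$ are linearly independent over $\Q$. By (AI), the map $\log_p$ therefore sends any basis of $\cE$ to a family which is algebraically independent over $\Qb$. Fix a basis of $\cE_\chi$, and let $Z_\chi\subseteq\Qpb$ be its image under $\log_p$.

\begin{claim}\label{clmdependent}
For each faithful $\chi$, the set $Z_\chi$ is algebraically dependent over $\Omega$.
\end{claim}

\begin{proof}
Let $u_1,\dots,u_r$ generate $\cO_L^\times$. We extend each $\theta_{u_j}$ linearly over $\Omega$, and consider the matrix
\[
R_\chi:=\big(\theta_{u_j}(e_{v,\chi})\big)_{v\in T,\ 1\le j\le r}.
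\]
Its entries lie in $\Omega\otimes_{\Qb}\cE_\chi$. We regard them as linear forms in the polynomial ring over $\Omega$ whose variables are the elements of the fixed basis of $\cE_\chi$.

Choose a $\Qb$-embedding $\iota\colon\Omega\hookrightarrow\C$, and let $x$ be given by Proposition~\ref{propgeneric} for the vectors $e_v:=\iota\circ e_{v,\chi}$. We specialize the coefficients of $R_\chi$ by $\iota$, and the variables by the $\Qb$-linear extension of $\phi_\infty^x$. By \eqref{eqtwist}, the resulting matrix is
\[
\big(\langle xe_v,u_j\rangle_{\phi_\infty}\big)_{v,j}.
\]
Suppose that a linear combination $e$ of the $e_v$ gives a relation among its rows. Then $(1+c)xe\in\C\one$ by \eqref{eqDirichlet}. As $\chi\ne1$, the space $V_\chi(\C)$ does not contain $\one$, and so $(1+c)xe=0$. By the choice of $x$, the relation is trivial.

It follows that some minor $P_\chi$ of $R_\chi$ of size $\#T$ is a non-zero polynomial over $\Omega$. On the other hand, the value of $R_\chi$ at $Z_\chi$ is the matrix $(\langle e_{v,\chi},u_j\rangle_{\log_p})_{v,j}$. Its rows are linearly dependent by Claim~\ref{clmrelation}. Hence $P_\chi$ vanishes at $Z_\chi$.
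\end{proof}

By Lemma~\ref{lemdisjoint} and \eqref{eqn0}, we can choose $m>[k:\Q]$ faithful characters $\chi_1,\dots,\chi_m$ such that the modules $V_{\chi_i}(\Qb)$ have pairwise no common constituent. The sum of the subspaces $\cE_{\chi_i}$ of $\cE$ is then direct. So the sets $Z_{\chi_i}$ are disjoint, and their union $Z$ is algebraically independent over $\Qb$. Using Claim~\ref{clmdependent} and \eqref{eqtrdeg}, we obtain
\[
\#Z\le\trdeg_{\Qb}\Omega(Z)\le\trdeg_{\Qb}\Omega+\sum_{i=1}^m(\#Z_{\chi_i}-1)\le[k:\Q]+\#Z-m<\#Z .
\]
This contradiction completes the proof of Theorem~\ref{thmmain}. \qed

\subsection{Proofs of the corollaries}

Let $K/k$ be a $\Zp^d$-extension with Galois group $G$, and let $Y$ be the kernel of $X(K)\to X'(K)$. The decomposition group in $X(K)$ of a prime of $K$ above $v$ is a subquotient of the absolute Galois group of the residue field at $v$. It is therefore procyclic, and $D_v$ acts trivially on it. Hence there is a surjection
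\begin{equation}\label{eqY}
\bigoplus_{v\mid p}\Zp[\![G/D_v]\!]\longrightarrow Y .
\end{equation}

\begin{proof}[\textbf{Proof of Corollary~\ref{corlambda}}]
Put $X_n:=X(K)_{\Gal(K/K_n)}$. The space $X_n\otimes_{\Zp}\Qpb$ is a sum of characters of finite order which occur in $X(K)$. By Theorem~\ref{thmmain}, they factor through $\Gal(K_{n_0}/k)$. Hence $\rank_{\Zp}X_n\le\rank_{\Zp}X_{n_0}$. The group $X_{n_0}$ is a subgroup of the Galois group of an abelian pro-$p$ extension of $K_{n_0}$ unramified outside $p$. Its rank is thus at most $\dim H(K_{n_0})\le[K_{n_0}:\Q]=C$. This proves (1).

In the situation of (2), the groups $G/D_v$ in \eqref{eqY} are finite and cyclic. So $Y\otimes_{\Zp}\Qpb$ is a sum of characters of finite order, each with multiplicity at most $[k:\Q]$. These characters lie in the support of $X(K)$, and so there are at most $p^{n_0}$ of them by Theorem~\ref{thmmain}. We get $\lambda(K)-\lambda'(K)=\rank_{\Zp}Y\le C$.
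\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{corpseudo}}]
Suppose that $\Phi_{p^j}(\gamma)$ divides the characteristic ideal of $X(K)$. Then the prime ideal generated by $\Phi_{p^j}(\gamma)$ lies in the support of $X(K)$. Hence every character $\chi$ of finite order for which $\chi(\gamma)$ has order $p^j$ occurs in $X(K)$. Fix one such character $\chi_0$.

Let $\Gamma$ be the closed subgroup generated by $\gamma$, so that $G/\Gamma\simeq\Zp^{d-1}$. Choose a surjection $\ell\colon G/\Gamma\to\Zp$ which is non-zero on $D_v$ for every $v\mid p$ with $D_v\not\subseteq\Gamma$. Let $\zeta$ be a root of unity of order $p^n$, and put $\chi(g):=\chi_0(g)\zeta^{\ell(g)}$. Since $\chi(\gamma)=\chi_0(\gamma)$, this character occurs in $X(K)$.

For large $n$, the order of $\chi$ exceeds $p^{n_0}$, and the equality $\chi(D_v)=1$ with $v\mid p$ can hold only if $D_v\subseteq\Gamma$. In that case, we have $\rank_{\Zp}I_v\le1$. This contradicts Theorem~\ref{thmmain} (2), and proves (1).

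In the situation of (2), we have $D_v\ne1$ for all $v\mid p$. By \eqref{eqY}, any prime of height one in the support of $Y$ contains an element $\gamma^{p^i}-1$ with $\gamma\notin G^p$. It is thus generated by some $\Phi_{p^j}(\gamma)$. Since $Y\subseteq X(K)$, the assertion (1) shows that no such prime exists. Hence $Y$ is pseudo-null.
\end{proof}

\end{document}
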